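\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}{\operatorname}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mb}{\overline{\mathscr{M}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}

\begin{document}
\title{$R$-equivalence and cohomological invariants\\ of curves in infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any two smooth pointed curves of the same genus over an infinite field become $R$-equivalent once a fixed tail is attached to them. We deduce that the stable cohomological invariants of the stacks of smooth curves are constant, in every degree and over every field. The method also shows that rational equivalence of one-cycles on a smooth projective variety lifts to $R$-equivalence of stable maps.
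\end{abstract}

\section{Introduction}

\emph{Conventions: $k_0$ is an arbitrary field, and $M$ is a cycle module over $k_0$ \cite{Ro}, for example \'etale cohomology or Milnor $K$-theory. We write $\op{Inv}^i(\mathscr X)$ for the invariants of degree $i$ of a smooth stack $\mathscr X$ with coefficients in $M$. Curves are proper and, unless they appear as normalizations or divisors, geometrically connected.}

\medskip
Pirisi \cite{Pi} extended cohomological invariants from algebraic groups to smooth algebraic stacks, with the stacks of curves as the motivating example, and computed them for $\M_{1,1}$. Later work treats hyperelliptic curves \cite{Pi2,DP1} and low degrees in genus three \cite{DP2}, and constructs invariants of $\M_g$ over totally real fields \cite{JP}. These computations rest on rational parametrizations. For $g\geq 24$ the moduli space is of general type \cite{EH}, and a very general complex curve does not even move in a nontrivial family over a rational curve.

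In topology the picture becomes simpler as the genus grows, by the theorems of Harer \cite{Ha} and Madsen--Weiss \cite{MW}. We show that something similar happens for rational curves in moduli.

Fix a smooth curve $E$ of genus one with two marked points. Given a pointed curve $(C,x)$, let $C\#E$ be obtained by gluing $x$ to the first point of $E$, with the second as the new base point. Doing this $m$ times gives $C\#E^m$. Two curves over a field $F$ are \emph{$R$-equivalent} if they are connected by a chain of families of stable curves over open subsets of $\PP^1_F$.

\begin{theorem}\label{main}
Let $F$ be an infinite field, $C,C'\in\M_{g,1}(F)$ and $m\geq(2g+4)^2$. Then $C\#E^m$ and $C'\#E^m$ are $R$-equivalent in $\Mb_{g+m,1}(F)$.
\end{theorem}

No extension of $F$ is needed, and the tail does not depend on the curves. Thus the theorem applies to the generic curve, which is what the study of invariants requires.

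Call a node a \emph{tail node} if it cuts off a subcurve of genus one whose only marking is the base point. Let $\mathscr U_{g,1}\subset\Mb_{g,1}$ be the open substack of curves with no other nodes.

\begin{definition}\label{stabledef}
A \emph{stable invariant} is a sequence $\alpha_g\in\op{Inv}^i(\M_{g,1})$, $g\geq g_0$, such that each $\alpha_{g+1}$ extends to $\mathscr U_{g+1,1}$ and $\alpha_{g+1}(C\#E)=\alpha_g(C)$.
\end{definition}

These are the analogues of stable characteristic classes of surface bundles.

\begin{theorem}\label{stable}
Suppose that $M_i=0$ for $i\ll0$. Then every stable invariant is constant, that is, it comes from $M(k_0)$.
\end{theorem}

The Torelli morphism is defined on $\mathscr U_{g,1}$, so we obtain the following.

\begin{corollary}
With $M$ as above, let $\beta_g\in\op{Inv}^i(\mathscr A_g)$ be invariants of principally polarized abelian varieties with $\beta_{g+1}(A\times E)=\beta_g(A)$. Then the $\beta_g$ are constant on Jacobians.
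\end{corollary}

These results determine the limit over all genera. They do not compute $\op{Inv}^i(\M_g)$ for a fixed large $g$, and we do not prove that these groups stabilize.

Our last result concerns curves in a smooth connected projective variety $Y$ over an algebraically closed field. Fix $y_0\in Y$. A \emph{based map} is a morphism $f\colon(C,x)\to(Y,y_0)$ from a pointed nodal curve. The sum of two based maps is obtained by joining their base points with a contracted $\PP^1$ that carries the new base point. Let $G(Y)$ be the Grothendieck group of the monoid of based maps up to $R$-equivalence.

\begin{theorem}\label{maps}
There is an exact sequence
\[\op{CH}_0(Y)\xrightarrow{\ h\ }G(Y)\xrightarrow{\ f\mapsto f_*[C]\ }\op{CH}_1(Y)\to0,\]
and the kernel of $h$ is killed by $2$. If $\op{CH}_0(Y)$ has no $2$-torsion, two based maps $f,f'$ become $R$-equivalent after adding the same based map to both if and only if
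\[f_*[C]=f'_*[C']\in\op{CH}_1(Y),\qquad f_*c_1(\omega_C)=f'_*c_1(\omega_{C'})\in\op{CH}_0(Y).\]
\end{theorem}

By the theorem of Roitman and Milne, the torsion hypothesis holds when $Y$ has trivial Albanese variety.

The closest earlier results are the following. Koll\'ar and Tian \cite{KT} lift \emph{algebraic} equivalence of one-cycles to deformation equivalence of maps, over base curves of uncontrolled genus. Theorem \ref{maps} is a counterpart for rational equivalence. Residual curves on auxiliary surfaces, and lines joining the branches of a node, also appear in their proof. Pandharipande and Schmitt \cite{PS} show that suitable curves on rational and $K3$ surfaces give tautological points of $\Mb_{g,n}$. Lemma \ref{split} is a form of an observation used there. Generic projection to a hypersurface is used in a similar spirit by Levine and Morel \cite{LM}, and Theorem \ref{maps} is modelled on algebraic cobordism in dimension one.

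The idea behind Theorem \ref{main} is to attach one rational curve to \emph{all} the nodes of a plane model of $C$. The resulting curve can be moved in two ways. The nodes impose independent conditions on plane curves, so it lies in a rational family that does not depend on $C$. On the other hand, the attaching points form a divisor on $C$, and a pencil can push that divisor into the base point.

\section{$R$-equivalence of stable curves}

The induction in Section \ref{sec:stable} needs markings that are not rational. Let $P$ be a finite \'etale scheme of degree $n\geq0$ over the base field. We denote by $\Mb_g^P$ the stack of stable curves of genus $g$ marked by $P$ and by a further rational base point. It is a twisted form of $\Mb_{g,n+1}$, and we assume $2g-1+n>0$. The substacks $\M_g^P\subset\mathscr U_g^P$ and stable invariants are defined as before.

Two objects over $F$ are \emph{directly $R$-equivalent} if they are the fibres, at rational points, of an object over an open subset of $\PP^1_F$. This generates $R$-equivalence, denoted by $\sim$. It is preserved by gluing.

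We will use Knudsen's stabilization \cite[\S2]{Kn}. Given a family of nodal curves and a section, it inserts a $\PP^1$ wherever the section meets a node, and it commutes with base change. It changes nothing away from the section. Hence for disjoint sections the order does not matter, and by descent it applies to any closed subscheme that is \'etale over the base.

\begin{lemma}\label{split}
Call \emph{split} the curves in the image of the gluing map $\Mb_{0,n+2g}(F)\to\Mb_{g,n}(F)$. Any two split curves are connected by a chain of families over $\PP^1_F$.
\end{lemma}
\begin{proof}
It suffices to treat $\Mb_{0,l}$. The morphism $\Mb_{0,l+1}\to\Mb_{0,l}$ has a section, and its fibre over an $F$-point is a tree of copies of $\PP^1_F$ glued at rational points. We conclude by induction on $l$.
\end{proof}

For a monic polynomial $Q$ of degree $N\geq2$, let $T_Q$ be the union of two copies of $\PP^1$ glued along the subscheme $Q=0$, and marked by the two points at infinity. Its genus is $N-1$.

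\begin{lemma}\label{tail}
If $F$ is infinite and $Q$ is separable, then $T_Q\sim E^{N-1}$ in $\Mb_{N-1,2}(F)$.
\end{lemma}
\begin{proof}
A line in the space $\A^N$ of monic polynomials joins $Q$ to a polynomial with distinct rational roots, whose curve is split. The curve $E$ belongs to the family
\[y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x\]
over $\A^4$, marked at infinity and at $(0,0)$. This family also contains a split nodal cubic, so $E^{N-1}$ is equivalent to a split curve. Apply Lemma \ref{split}.
\end{proof}

\section{Plane models}\label{sec:plane}

In this section $F$ is infinite and $(C,P,x)\in\M_g^P(F)$. Put
\[d=2g+n+4,\qquad V=H^0(\PP^2,\OO(d)),\qquad \delta=\tbinom{d-1}{2}-g.\]
Let $e$ be the least element of $\{3,4\}$ such that $N=d(d-3)+e$ is invertible in $F$. Set $r=\delta+2g-2+e$ and $s=r+n$. These numbers do not depend on $C$.

\begin{lemma}
There is a morphism $\varphi\colon C\to\PP^2_F$ with $\varphi^*\OO(1)=\OO(dx)$, birational onto a nodal curve $X$, which sends $P$ and $x$ to smooth points.
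\end{lemma}
\begin{proof}
Since $d-4>2g-2$, the sections of $\OO(dx)$ surject onto every subscheme of length at most four. Over $\overline F$, consider the following conditions on a triple of sections.
\begin{enumerate}
\item The $3\times2$ matrix of $1$-jets at a given point has rank at most one. This has codimension two.
\item The matrix of values at three given points has rank at most one. This has codimension four.
\item Two given points, at which the map is an immersion, have the same image and the same tangent line. This has codimension three.
\item A given point has the same image as a different point belonging to $P\cup\{x\}$. This has codimension two.
\end{enumerate}
The points involved depend on one, three, two and one parameters respectively. So a dense open set of triples satisfies none of the conditions anywhere. It has an $F$-point, which gives $\varphi$.
\end{proof}

The scheme $Z$ of nodes of $X$ is \'etale of degree $\delta$, and $D=\varphi^{-1}(Z)$ is an \'etale double cover of $Z$. By adjunction $D$ is linearly equivalent to $d(d-3)x-K_C$. The divisor $K_C+ex$ is very ample, so we may choose an \'etale member $D'\in|K_C+ex|$ disjoint from $D$, $P$ and $x$. Put
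\[S=D+D'\in|Nx|,\qquad \Sigma=Z\sqcup\varphi(D').\]
The degree of $\Sigma$ is $r$.

\begin{lemma}\label{indep}
The scheme $\Sigma\sqcup\varphi(P)$ imposes independent conditions on $V$, and $s\leq\dim V-2$.
\end{lemma}
\begin{proof}
Its ideal sheaf in $X$ is $\varphi_*\OO_C(-S-P)$. The line bundle $\varphi^*\OO(d)(-S-P)$ has degree $3d-e-n>2g$, so it has nonzero sections and no $H^1$. Finally, $V\to H^0(X,\OO(d))$ is surjective with one-dimensional kernel.
\end{proof}

For a closed embedding $j\colon S\to\A^1$, let $C_j$ be the union of $C$ and $\PP^1$ along $S$. We mark it by $P$ and take $\infty\in\PP^1$ as base point. Then $C_j\in\Mb^P_{g+N-1}(F)$. We now construct three families in this stack.

\paragraph{Family A: moving the divisor.}
Choose a local parameter $u$ at $x$ and a function $f=u^{-N}+\cdots$ with divisor $S-Nx$. Blow up $C\times\A^1_t$ at $(x,0)$. Let $\mathcal S$ be the closure of
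\[t^Nf=1-t^N.\]
For $t\neq0$ the fibre $\mathcal S_t$ is a fibre of $f$, and $\mathcal S_1=S$. At the node of the central fibre we have coordinates $u$ and $w=t/u$, and $t^Nf$ is a unit times $w^N$. Hence $\mathcal S$ misses the whole strict transform of $C\times\{0\}$. On the exceptional curve, with coordinate $z=u/t$, it is given by $z^N=1$. Thus $\mathcal S$ is finite and flat over $\A^1$, and \'etale over $0$ and $1$.

A finite subscheme of a smooth curve over an infinite field embeds in $\A^1$. By the Chinese remainder theorem there is therefore a function $J$ on $\mathcal S$ which restricts to $z$ on $\mathcal S_0$, and which embeds in $\A^1$ the fibre $\mathcal S_1$ and each of the finitely many non-\'etale fibres. Glue $\PP^1$ along $\mathcal S$ by means of $J$, over a neighbourhood of $\{0,1\}$. With $j=J|_S$ we obtain
\[C\#T_{z^N-1}\sim C_j.\]

\paragraph{Family B: moving the rational curve.}
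Choose an embedding $i\colon\Sigma\to\A^1$. Consider the maps
\[j_t=(1-t)\,i\varphi+t\,j\colon S\longrightarrow\A^1.\]
At $t=0$ the two points of $D$ over each node collide. They do so transversally, since their difference is $t$ times a nonzero constant. Blowing up $i(Z)\times\{0\}$ in $\PP^1\times\A^1$ separates them. Near $t=0,1$ we get a family of stable curves of genus zero marked by $S$ and $\infty$, which we glue to $C$.

This gives $C_j\sim C^\dagger$. Here $C^\dagger$ consists of $C$, the based $\PP^1$, and one line for each node of $X$. That line meets $C$ at the two branches of the node and meets the based $\PP^1$ once. A line with three marked points is rigid. So $C^\dagger$ is Knudsen's stabilization of $(X,\Sigma\sqcup\varphi(P))$, glued to $\PP^1$ along $i$.

\paragraph{Family C: moving the plane curve.}
Let $H$ be the affine space of tuples $(Q,a,b,\iota)$, where $Q$ is a monic polynomial of degree $r$, $a$ and $b$ are polynomials of degree less than $r$, and $\iota\colon P\to\A^2$ is a morphism. Put $\Sigma_Q=\{Q=0\}\subset\A^1$. The tuple defines a morphism $\Sigma_Q\sqcup P\to\A^2$.

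Let $H^\circ\subset H$ be the open set where $V\to\OO(\Sigma_Q\sqcup P)$ is surjective. There the morphism is a closed embedding. The kernels form a vector bundle $\overline W\to H^\circ$. Let $W\subset\overline W$ be the open set where $Q$ is separable and the form defines a nodal curve. Stabilizing that curve and gluing it to $\PP^1$ along $\Sigma_Q$ gives a morphism
\[W\longrightarrow\Mb^P_{g+N-1}.\]
Choose the line at infinity to miss $\Sigma$ and $\varphi(P)$. By Lemma \ref{indep}, $C^\dagger$ is then the image of a point of $W(F)$.

\begin{theorem}\label{mainP}
If $C,C'\in\M_g^P(F)$ and $m\geq(2g+n+4)^2$, then $C\#E^m\sim C'\#E^m$.
\end{theorem}
\begin{proof}
Lemma \ref{tail} and families A and B give $C\#E^{N-1}\sim C^\dagger$, and likewise for $C'$. Any two points of $W(F)$ lie on a rational curve in $W$: join their images by a line in $H$, and choose a section of $\overline W$ through both over an open subset of that line. Hence $C^\dagger\sim C'^\dagger$. As $N-1\leq d^2\leq m$, it remains to attach further copies of $E$.
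\end{proof}

Theorem \ref{main} is the case $P=\emptyset$.

\section{The invariants of $\Mb_g^P$}

Call a field \emph{admissible} if it is the function field of a smooth connected $k_0$-scheme. We work over an admissible field $k$.

By \cite[\S6]{Pi}, invariants form a sheaf in the smooth-Nisnevich topology. On a smooth connected scheme $U$ they are Rost's group $A^0(U,M)$ of elements of $M(k(U))$ with trivial residues. So an invariant is determined by its values at the generic points of smooth charts. It extends uniquely across a closed substack of codimension at least two; we refer to this as \emph{purity}.

We also use the following facts from \cite{Ro}.
\begin{itemize}
\item Pullback to a vector bundle is an isomorphism, and $M(k)\to M(k(t))$ is injective.
\item $A^0(\mathbb G_m,M_i)=M_i(k)\oplus\{u\}M_{i-1}(k)$.
\item The corestrictions of the residues of a class on $\PP^1$ add up to zero.
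\item The residue maps on any scheme form a complex.
\end{itemize}

Invariants of a proper stack need not be constant on $R$-equivalence classes, as $B\mu_2$ shows. Indeed, family A may acquire stable reduction only after a ramified base change. We get around this by allowing worse singularities.

\begin{lemma}\label{planar}
Let $\mathscr V$ be the stack of geometrically reduced curves of arithmetic genus $g$ with planar singularities, together with a closed embedding of $P\sqcup\op{Spec}(k)$. The markings may be singular points. Every invariant of $\Mb_g^P$ extends to $\mathscr V$.
\end{lemma}
\begin{proof}
The stack is algebraic \cite[Moduli of Curves]{St}. Planar singularities, with or without a marked point, have unobstructed deformations, and there are no local-to-global obstructions on a curve. So $\mathscr V$ is smooth.

The non-nodal locus has codimension at least two. Indeed, plane curves of large degree induce a versal deformation of any given planar singularity, and the non-nodal ones have codimension at least two. On the nodal locus, Knudsen's construction followed by contraction of unstable components gives a morphism to $\Mb^P_g$. Pull back the invariant and apply purity.
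\end{proof}

Suppose that two families of curves are glued along a finite flat subscheme of their smooth loci. The result is flat, and its new singularities have the form $y(y-x^l)=0$. In particular they are planar.

\begin{proposition}\label{closed}
Let $m\geq(2g+n+4)^2$ and $\alpha\in\op{Inv}^i(\Mb^P_{g+m})$. Then the invariant $C\mapsto\alpha(C\#E^m)$ of $\Mb_g^P$ is constant.
\end{proposition}
\begin{proof}
Pulling $\alpha$ back, we may assume $m=N-1$. It suffices to consider smooth curves over infinite admissible extensions $F$ of $k$. We follow the chain from $C\#E^m$ to $C^\dagger$, using Lemma \ref{planar}.

The families of Lemma \ref{split} are defined over $\PP^1$. The curves $T_Q$ are planar for all $Q\in\A^N$. The Weierstrass family gives planar curves outside the locus $a_3=a_4=0$, which has codimension two. So $\alpha$ is constant along the families in Lemma \ref{tail}.

Family A extends to $\mathscr V$ near each point $t\in\A^1_F$. If $\mathcal S_t$ is not \'etale, then $J$ is an embedding near $t$ and we glue as before. If $\mathcal S_t$ is \'etale, the marked $\PP^1$ extends as a stable curve of genus zero, because a twisted form of $\Mb_{0,N+1}$ is proper and has no stabilizers. The latter argument also applies to family B. Thus $\alpha$ is unramified on $\A^1_F$ in both cases, and $\alpha(C\#E^m)=\alpha(C^\dagger)$.

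Family C is defined over $k$. We will show that $\alpha|_W$ comes from $M(k)$. It is enough to prove that $H\smallsetminus H^\circ$ has codimension at least two, and that $\alpha|_W$ is unramified on $\overline W$.

The locus where $Q$ is not separable is an irreducible divisor in $H$. On a smooth plane curve of degree $d$, a double point and $s-2$ general points impose independent conditions on $V$. Hence this divisor meets $H^\circ$, and the plane curve is smooth at the generic point of its preimage in $\overline W$. The glued curve is planar there, so $\alpha$ has no residue.

Now suppose $Q$ separable. If $s$ ordered points impose dependent conditions, then for some $l<s$ the first $l$ are independent and the next is a base point of the system through them. This system has positive dimension, so its base locus has dimension at most one. If the $l$ points are general, the system contains a smooth curve, and the base locus is finite. So dependence occurs in codimension at least two.

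Finally, $\dim\overline W=\dim V+r+s$. Over the separable locus, the fibre of $\overline W\to V$ above a nonzero form has dimension at most $r+s$. Therefore non-nodal curves occur in codimension at least two. So does the zero form, by Lemma \ref{indep}. Purity completes the proof.
\end{proof}

\section{Stable invariants of smooth curves}\label{sec:stable}

Let $\mathscr D$ be a smooth divisor in a smooth stack $\mathscr X$. The residues on smooth charts glue to a map
\[\partial\colon\op{Inv}^i(\mathscr X\smallsetminus\mathscr D)\to\op{Inv}^{i-1}(\mathscr D)\]
with kernel $\op{Inv}^i(\mathscr X)$. It commutes with pullbacks transverse to $\mathscr D$. Indeed, Nisnevich locally on a chart there are an equation $\pi$ for the divisor and a retraction $p$ onto it, and $\alpha-\{\pi\}\,p^*\partial\alpha$ is unramified.

We prove Theorem \ref{stable} for all admissible $k$ and all $P$, by induction on the degree $i$. There is nothing to prove for $i\ll0$. Let $(\alpha_g)$ be a stable invariant of degree $i$. We will show that its residues along the loci of one-nodal curves vanish. For this we may replace $k$ by $k(t)$, so we assume $k$ infinite.

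Over an admissible extension $F$ of $k$ there are two kinds of gluing morphisms to $\Mb^P_g$:
\[\xi\colon\M_{g-1}^{P\sqcup L}\to\Mb_g^P,\qquad\qquad \xi\colon\M_{g-a}^{P''\sqcup\op{Spec}(F)}\to\Mb_g^P.\]
The first collapses an \'etale scheme $L$ of degree two to a node. The second attaches a fixed smooth stable pointed curve of genus $a$, marked by $P'$, where $P_F=P'\sqcup P''$.

\begin{lemma}\label{const}
In either case $\rho_g=\xi^*\partial\alpha_g$ is an element of $M_{i-1}(F)$ independent of $g$.
\end{lemma}
\begin{proof}
Let $\mathscr X\subset\Mb^P_{g+1}$ consist of the curves with at most one node that is not a tail node. Let $\mathscr D$ be the smooth divisor where there is exactly one. Then $\alpha_{g+1}$ is defined on $\mathscr X\smallsetminus\mathscr D=\mathscr U^P_{g+1}$. The morphism $\xi$ sends curves with only tail nodes into $\mathscr D$. Hence $\rho_{g+1}$ extends as Definition \ref{stabledef} requires.

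On curves with at most one node, $C\mapsto C\#E$ is a morphism to $\mathscr X$. It is transverse to $\mathscr D$, whose preimage is the one-nodal locus. It also commutes with $\xi$. So $(\rho_g)$ is a stable invariant of degree $i-1$, and the inductive hypothesis applies.
\end{proof}

We can therefore test residues in any convenient large genus. We will use the following pencils. Embed the markings in $\PP^2$ or $\PP^1\times\PP^1$. Take a general pencil of curves through them, in a sufficiently ample linear system $|\mathscr L|$. Its base locus is reduced, and its singular members are irreducible with one node. The resulting map from $\PP^1$ to the moduli stack is transverse to the boundary. The number of singular members is the second Chern number of the bundle of $1$-jets of $\mathscr L$, namely
\begin{equation}\label{count}
3(l-1)^2\ \text{ in degree }l,\qquad 6ll'-4l-4l'+4\ \text{ in bidegree }(l,l').
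\end{equation}

\begin{lemma}\label{nonsep}
The residue of $\alpha_g$ along the irreducible one-nodal curves is zero.
\end{lemma}
\begin{proof}
\emph{Dependence on the branches.} In characteristic different from two, let $B=\mathbb G_m$, with the double cover $z^2=u$. In characteristic two, let $B=\A^1$, with the cover $z^2+z=u$. Every quadratic \'etale algebra is a fibre of this cover. Lemma \ref{const}, applied to the generic fibre, gives a class $c\in M_{i-1}(k(u))$.

Consider the smooth plane curves of large degree through $P$, a base point, and the fibre of the cover over a varying point of $B$. They form an open subset of a vector bundle over $B$, which meets every fibre. The pullback of $c$ to this open set is unramified, because it is the pullback of $\partial\alpha_g$. The fibres are rational, so $c$ is unramified on $B$.

In characteristic two, $c$ is therefore a constant $c_0$. Otherwise $c=c_0+\{u\}c_1$, and the residue at a curve whose branches are defined by $\sqrt v$ is $c_0+\{v\}c_1$. Multiplying $v$ by the square of an indeterminate shows that $2c_1=0$.

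\emph{Vanishing of $c_1$.} Embed $P$ in $\A^1$ and choose a separable polynomial $p(x)$ of large even degree vanishing on it. Consider the curves $y^2=q(x)p(x)$, based at infinity. Here $q$ ranges over the smooth threefold of monic cubics prime to $p$. The normalization of the discriminant is parametrized by
\[q=(x-w)^2(x-w+u),\]
and the residue along it is $c_0+\{u\,p(w)\}c_1$.

The only divisor above the curve $\Gamma$ of cubics with a triple root is $u=0$. It has degree one over $\Gamma$, or three in characteristic three. Since residues form a complex, $3c_1=0$ over $k(\Gamma)$. The curve $\Gamma$ is rational and $2c_1=0$, so $c_1=0$.

\emph{Vanishing of $c_0$.} The residue is now the constant $c_0$. By reciprocity on $\PP^1$, it is killed by the numbers \eqref{count} for all large $l,l'$. Those of the first kind have greatest common divisor $3$. Those of the second kind are prime to $3$ when $3$ divides $l$ and $l'$. Hence $c_0=0$.
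\end{proof}

\begin{lemma}\label{sep}
The residue of $\alpha_g$ along the reducible one-nodal curves is zero.
\end{lemma}
\begin{proof}
Fix a morphism $\xi$ of the second kind, and let $c\in M_{i-1}(F)$ be given by Lemma \ref{const}. We must show that $c=0$.

Let $\mathscr X$ be the stack of stable curves with at most one separating node, and $\mathscr D$ the divisor where there is one. By Lemma \ref{nonsep} and purity, $\alpha_g$ is defined on $\mathscr X\smallsetminus\mathscr D$. On the $\mathbb G_m$-torsor $\mathscr T$ associated with $\OO(\mathscr D)$, the divisor has a canonical equation $\pi$. Put
\[\beta=\partial(\{\pi\}\alpha_g)\in\op{Inv}^i(\mathscr T|_{\mathscr D}).\]
In a local trivialization $\pi=\lambda\pi_0$, with $\lambda$ a coordinate on $\mathbb G_m$. So $\beta=\partial(\{\pi_0\}\alpha_g)-\{\lambda\}\partial\alpha_g$.

Attach the fixed curve defining $\xi$ at a base point of one of the plane pencils above. This gives $\gamma\colon\PP^1_F\to\mathscr D$. The section given by a base point has self-intersection $-1$, so $\gamma^*\OO(\mathscr D)=\OO(-1)$. Thus $\gamma^*\mathscr T\simeq\A^2_F\smallsetminus\{0\}$, on which $\beta$ is constant. Restricting to a fibre $\mathbb G_m$ gives $c=0$.
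\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By Lemmas \ref{nonsep} and \ref{sep} and purity, every $\alpha_g$ extends to $\Mb^P_g$. The identity $\alpha_{g+1}(C\#E)=\alpha_g(C)$ holds on a dense open substack, hence everywhere. So $\alpha_g(C)=\alpha_{g+m}(C\#E^m)$ for all $m$, and Proposition \ref{closed} applies.
\end{proof}

\section{Stable maps and one-cycles}

In this section the base field is algebraically closed. We allow unstable based maps. Accordingly, we include in $\sim$ the contraction of a smooth rational component with at most two special points on which the map is constant. After stabilization this is $R$-equivalence of stable maps. Further marked points are allowed, provided that their images in $Y$ stay fixed in families.

By Lemma \ref{split}, a contracted connected subcurve with rational components can be replaced by any other with the same genus and the same attaching and marked points. In particular, the sum of based maps is commutative and associative up to $\sim$. We denote a map by its source, and write $D(A)$ for $D$ marked by a finite set $A$.

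The first lemma moves marked points from one copy of a curve to another.

\begin{lemma}\label{transfer}
Let $(D,x)$ be a based map, and let $A,T$ be disjoint finite sets of smooth points of $D\smallsetminus\{x\}$. There is a constant based map $K$ such that
\[D(A\cup T)+D+K\ \sim\ D(A)+D(T)+K.\]
\end{lemma}
\begin{proof}
Enlarging $A$, we may assume that $(D,x,A,T)$ is a stable curve. Let $\mathbf F_N$ be the fibre over it of the morphism that forgets $N$ further markings. This is a projective scheme, and the fibres of $\mathbf F_N\to D^N$ are products of spaces $\Mb_{0,l}$. So an effective zero-cycle $S$ of degree $N$ on $D$ determines an $R$-equivalence class $(S)$ in $[\mathbf F_N/\mathfrak S_N]$.

Let $y\neq y'$ be points on the normalization of one component, and let $b$ be prime to the characteristic. For large $b'$, also prime to the characteristic, there is a function $\phi$ with divisor $by+S'-b'y'$, where $S'$ is reduced and avoids $y,y'$. The family of divisors $\phi=t^{bb'}$ is generically \'etale, and its normalization is unramified over $t=0,\infty$. Since $\mathbf F_N$ is proper, we obtain
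\[(S_0+b'y')=(S_0+by+S')\]
for every effective cycle $S_0$. Apply this along a path of components from $x$ to each point of $T$. We find $N$ and a cycle $S\geq T$ with $(Nx)=(S)$.

Given a curve in $[\mathbf F_N/\mathfrak S_N]$, glue two copies of it along the $N$ new markings. Join the two points $x$ by a line carrying the base point. Mark $A$ on the first copy, and $T$ on either the first or the second. Both versions are defined in families.

For the cycle $Nx$, the two versions are equivalent to the two sides of the claimed relation, with $K$ split of genus $N$. For the cycle $S$, each point of $T$ lies on a contracted connected curve with rational components that joins the two copies. So the two versions are equivalent to each other.
\end{proof}

If $a,b$ are distinct smooth points of $D\smallsetminus\{x\}$ with the same image in $Y$, let $D/ab$ be the based map obtained by gluing them.

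\begin{lemma}\label{handle}
The class $h(y)=[D/ab]-[D]\in G(Y)$ depends only on the image $y$ of $a$ and $b$. It defines a homomorphism $h\colon\op{CH}_0(Y)\to G(Y)$.
\end{lemma}
\begin{proof}
By passing to a sum, it suffices to compare two disjoint pairs $a,b$ and $a',b'$ on the same $D$. Attach a contracted line $L$ to $D$ at these four points, and embed $D\cup L$ in some $Y\times\PP^l$ over $Y$. A nodal curve in a smooth projective variety of dimension at least three lies on a smooth complete intersection surface \cite{AK}. Let $\Sigma$ be such a surface.

In a sufficiently ample linear system on $\Sigma$, choose a nodal member $X=D\cup D'$, with $D'$ avoiding $x,a,b,a',b'$. Consider triples $(X',u,v)$, where $u\neq v$ are points of $L$ and $X'$ is a member through $x,u,v$. They form a projective bundle over an open subset of $L\times L$. Therefore $X/ab\sim X/a'b'$.

Apply Lemma \ref{transfer} with $A=\{a,b\}$ and $T=D\cap D'$. Then glue $a$ to $b$, and glue $D'$ along $T$. This yields
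\[[X/ab]+[D]=[D/ab]+[X].\]
The same holds for $a',b'$, which proves the first claim.

For the second, let $Z\to Y$ be a smooth curve. Let $S,S'$ be linearly equivalent reduced divisors on $Z$. Take a based map containing two copies of $Z$, attached away from $S\cup S'$. Glue the copies along the members of the pencil spanned by $S$ and $S'$. This shows that $h(S)=h(S')$. Such differences $S-S'$ generate the principal divisors on $Z$.
\end{proof}

Let $\overline G$ be the cokernel of $h$.

\begin{lemma}\label{components}
One can assign to every smooth curve $Z\to Y$ a class $\langle Z\rangle\in\overline G$, so that the class of any based map is the sum of the classes of the components of its normalization. Contracted lines have class zero.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the normalization of a based map $D$, with its contracted lines removed. Let $\Lambda\subset\mathcal C$ be a finite set containing the special points. Define $D_\Lambda$ as follows. For each $y$ in the image of $\Lambda$, and for $y_0$, attach one contracted line to all the points of $\Lambda$ above that point. Put the base point on the line over $y_0$.

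We pass from $D$ to $D_\Lambda$ in four steps. Insert a contracted line at each point of $\Lambda$. Glue pairs of points until the contracted lines over each $y$ form a connected curve. Unglue nodes until this curve is a tree. Replace the tree by a line. By Lemmas \ref{split} and \ref{handle}, $D$ and $D_\Lambda$ have the same class in $\overline G$. As $\Lambda$ can be enlarged, this class depends only on $\mathcal C$. Call it $[\mathcal C]$. It is additive in disjoint unions.

Given $Z$, choose a based map whose image meets that of $Z$. With $\mathcal C$ as above, put $\langle Z\rangle=[\mathcal C\sqcup Z]-[\mathcal C]$. Additivity shows that this is independent of the choice and has the required properties.
\end{proof}

\begin{lemma}\label{surface}
Let $\Sigma\to Y$ be a smooth projective surface. If $Z_1,\dots,Z_l\subset\Sigma$ are smooth curves and $\sum m_jZ_j$ is a principal divisor, then $\sum m_j\langle Z_j\rangle=0$.
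\end{lemma}
\begin{proof}
For a nodal divisor $B$, let $\langle B\rangle$ be the sum over its normalized components. Suppose that $B,B'$ are nodal and linearly equivalent. Add to their pencil a fixed general very ample curve, and join a general point of that curve to $y_0$ by a fixed curve over $Y$. We obtain an $R$-equivalence of based maps, so $\langle B\rangle=\langle B'\rangle$.

The class of a general member is therefore an additive function on very ample linear systems. It extends to a homomorphism $\op{Pic}(\Sigma)\to\overline G$. Adding a general sufficiently ample curve to $Z_j$ shows that its value on $\OO(Z_j)$ is $\langle Z_j\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Let $Z'\to Z$ be a finite morphism of degree $m$ between smooth curves over $Y$. The extension of function fields is simple, so $Z'$ embeds in an iterated blow-up of $Z\times\PP^1$. There it is linearly equivalent to $m$ times a section plus a combination of contracted lines. By Lemma \ref{surface}, $\langle Z'\rangle=m\langle Z\rangle$. Using a blow-up of $\PP^2$ in the same way, we see that every contracted curve has class zero.

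Hence $\langle Z\rangle$ is an additive function of the image cycle of $Z$. This function vanishes on the divisor of a rational function on an integral surface in $Y$: resolve the surface and the divisor, and apply Lemma \ref{surface}. We obtain a homomorphism $\op{CH}_1(Y)\to\overline G$. By Lemma \ref{components} it is inverse to the cycle class. This proves exactness.

For a based map $f\colon C\to Y$, put $\kappa(f)=f_*c_1(\omega_C)+2[y_0]$. This class is additive in sums, unchanged by the permitted contractions, and constant in families over open subsets of $\PP^1$. So it defines a homomorphism $\kappa\colon G(Y)\to\op{CH}_0(Y)$.

Gluing two points over $y$ adds $2[y]$ to $\kappa$, so $\kappa\circ h=2$. Thus the kernel of $h$ is killed by $2$. If $\op{CH}_0(Y)$ has no $2$-torsion, the cycle class and $\kappa$ together are injective on $G(Y)$. By the definition of the Grothendieck group, this is the last assertion of the theorem.
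\end{proof}

\end{document}
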